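\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Sp}{Sp}

\title{The staircase network and the Grove algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

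\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Gao, Lam and Xu that the grove ideal has a quadratic Gr\"obner basis and that the grove algebra has a basis indexed by nested Dyck paths. The relations come from one determinant, and linear independence is read off from one electrical network. The proof uses no algebraic geometry or representation theory, and it works over the integers.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Spanning forests have been used to compute with electrical networks since Kirchhoff. For networks drawn in a disk, a structure theory was developed by Colin de Verdi\`ere--Gitler--Vertigan \cite{CGV} and Curtis--Ingerman--Morrow \cite{CIM}, and the enumeration of forests by their boundary connections was carried out by Kenyon--Wilson \cite{KW11}. Lam \cite{Lam} used these forest counts to embed the space of planar networks in a Grassmannian.

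\subsection{The grove algebra}
A network $\Gamma$ with $n$ boundary vertices has one \emph{grove coordinate} $L_P(\Gamma)$ for each Dyck path $P$ of semilength $n$. It is a weighted count of the spanning forests that connect the boundary vertices in the way prescribed by $P$. Let $K$ be either $\Z$ or $\C$, and let $\II_n\subset K[L_P]$ be the ideal of polynomials that vanish on every network. The \emph{grove algebra} is $G_n=K[L_P]/\II_n$, and $G_{n,d}$ is its piece of degree $d$.

Let $\cC_n^{(d)}$ be the set of chains $\bP=(P_1\le\cdots\le P_d)$ of Dyck paths, each weakly below the next. The monomials $L_\bP=L_{P_1}\cdots L_{P_d}$ for $\bP\in\cC_n^{(d)}$ are called \emph{standard}. Gao, Lam and Xu attach a quadric $r_{P,Q}$ to each pair of noncomparable paths, and they prove the following theorem for $K=\C$. Their quadrics and their term order are recalled in Section~\ref{sec:background}.

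\begin{theorem}[{\cite[Theorem 1.2]{GLX}}]\label{thm:main}\
\begin{enumerate}
\item The quadrics $r_{P,Q}$ generate $\II_n$ and form a Gr\"obner basis of it.
\item The standard monomials $L_\bP$, $\bP\in\cC_n^{(d)}$, form a basis of $G_{n,d}$. Their number is
\[\prod_{1\le i\le j\le n-1}\frac{i+j+2d}{i+j}.\]
\end{enumerate}
\end{theorem}

The algebra $G_n$ has since been applied to cyclic sieving \cite{HKP} and related to Laurent phenomenon algebras \cite{BGK}. The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. It obtains linear independence indirectly, by computing $\dim G_{n,d}$. For this it invokes the theorem of Chepuri--George--Speyer \cite{CGS} and Bychkov--Gorbounov--Kazakov--Talalaev \cite{BGKT} that the variety of networks is the Lagrangian Grassmannian $\LG(n-1,2n-2)$. It then identifies the line bundle of the embedding, and applies the Borel--Weil theorem and Weyl's dimension formula for $\Sp(2n-2)$.

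\subsection{Linear independence from one network}
Our main observation is that none of this is needed. There is a network whose edges correspond to the boxes of a staircase, on which
\[L_P=\prod_{\text{boxes $e$ below }P}t_e\;+\;\text{higher terms},\]
up to a factor independent of $P$ (Lemma~\ref{lem:lowest}). The reason is that a forest with the connections prescribed by $P$ must cross each vertical line a certain number of times, and the cheapest place to cross is at the bottom. The lowest term of a standard monomial then records its chain of paths, so the standard monomials are linearly independent.

The network is the standard well-connected network of \cite{CGV}, which Kenyon and Wilson \cite{KW17} describe in terms of Dyck paths. Separating standard monomials by their initial terms is the classical method for the Pl\"ucker ring; see \cite[Chapter 3]{Stu}. Crossings of a vertical line are counted, for a different purpose, in \cite[Proposition 3.3]{GLX}.

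\subsection{Relations from one determinant}
The quadrics $r_{P,Q}$ are Pl\"ucker relations among certain sums $\Delta_I$ of grove coordinates. Their vanishing is due to Lam \cite[Proposition 5.35]{Lam}, who passes to a dimer model. It is derived again in \cite{GLX} from the Bush basis and Temperley--Lieb immanants. We prove it directly, by showing that the $\Delta_I$ are minors of a matrix built from the Laplacian (Proposition~\ref{prop:det}).

After the interior vertices are eliminated, this is essentially the matrix of \cite[Theorem 3.3]{BGKT}; see also \cite[Theorem 1.8]{CGS}. Those papers identify it by way of Lam's embedding. We expand its minors as in the matrix-tree theorem \cite{Cha,KW11}, and settle all signs with a lemma on noncrossing trees.

The last step, straightening, follows \cite[Section 6]{GLX} with a shorter computation of the leading terms. Apart from textbook facts on Catalan objects and plane graphs, the only results we quote are Sylvester's identity and the Lindstr\"om--Gessel--Viennot lemma.

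\section{Background}\label{sec:background}
This section contains the definitions, which agree with those of \cite{GLX}. The case $n=1$ is trivial, so we assume $n\ge2$.

\subsection{Networks and groves}
A \emph{network} $\Gamma$ is a finite graph with positive edge weights, drawn in a disk without crossings, that meets the boundary circle in vertices $\bar1,\ldots,\bar n$ in clockwise order. A \emph{grove} is a spanning forest $F$ in which every tree contains a boundary vertex. Its trees determine a noncrossing partition $\sigma(F)$ of the boundary vertices, and $\wt(F)$ is the product of its edge weights. Set
\[L_\sigma(\Gamma)=\sum_{\sigma(F)=\sigma}\wt(F).\]
Attaching a new interior vertex to $\bar1$ by an edge of weight $z$ multiplies every $L_\sigma(\Gamma)$ by $z$. Hence the ideal $\II_n$ is homogeneous.

Give the vertex $\bar i$ the label $2i-1$, and give the boundary arc from $\bar i$ to $\overline{i+1}$ the label $2i$. A noncrossing partition $\sigma$ is then a partition of the odd labels. A forest of noncrossing chords whose components are the blocks of $\sigma$ cuts the disk into regions. Grouping the arcs by region gives the \emph{dual partition} $\tilde\sigma$ of the even labels, which depends only on $\sigma$.

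\begin{defin}
An $(n-1)$-element subset $I\subset[2n]$ is \emph{concordant} with $\sigma$ if its complement contains exactly one element from each block of $\sigma$ and of $\tilde\sigma$. Let $\Delta_I$ be the sum of the $L_\sigma$ over all $\sigma$ concordant with $I$. We extend $\Delta_I$ to sequences $I$ by requiring it to be alternating.
\end{defin}

\subsection{Dyck paths}
A \emph{Dyck path} $P$ goes from $(0,0)$ to $(2n,0)$ by steps $(1,\pm1)$ and never passes below the $x$-axis. Let $h_P(j)$ be its height at $x=j$. A \emph{shelf} of $P$ is a maximal horizontal segment, of integer height at least $0$, that lies weakly below $P$. A peak counts as a shelf of length zero. Both ends of a shelf lie on $P$.

To a shelf associate the set of $j\in[2n]$ at which it touches $P$. The usual bijection $P\mapsto\sigma(P)$ from Dyck paths to noncrossing partitions is as follows: the shelves of odd height give the blocks of $\sigma(P)$, and the shelves of even height give the blocks of its dual. We write $L_P=L_{\sigma(P)}$.

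The \emph{Catalan subset} of $P$ is
\[I(P)=\{j\in[2n-1] : h_P(j+1)>h_P(j)\}.\]
Its complement in $[2n]$ consists of the right ends of the shelves, that is, of the largest elements of the blocks of $\sigma(P)$ and its dual. The Catalan subsets are exactly the sets $\{a_1<\cdots<a_{n-1}\}$ with $a_i\le2i$ for all $i$. If $I(P)=\{a_i\}$ and $I(Q)=\{b_i\}$, then $P\ge Q$ if and only if $a_i\le b_i$ for all $i$.

\subsection{The term order and the relations}
Write $P\prec Q$ if $P$ goes down at the first step where the two paths differ. In terms of
\[w(I)=\sum_{j\in I}2^{-j},\]
this total order says $w(I(P))<w(I(Q))$. To compare two monomials of the same degree, list the paths in each in $\prec$-decreasing order and compare the lists lexicographically. The \emph{leading monomial} of a homogeneous polynomial is the one that comes first. In the usual language this is the reverse lexicographic term order in which the $\prec$-largest path is the smallest variable.

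\begin{defin}[{\cite[Definition 6.9]{GLX}}]\label{def:r}
Let $P\succ Q$ be noncomparable under $\le$, and write $I=I(P)=(a_1<\cdots<a_{n-1})$ and $J=I(Q)=(b_1<\cdots<b_{n-1})$. Let $k$ be the least index with $a_k>b_k$. Define
\[r_{P,Q}=\Delta_I\Delta_J-\sum_{1\le m_k<\cdots<m_{n-1}\le n-1}\Delta_{I'}\Delta_{J'},\]
where the sequences $I',J'$ are obtained from $I,J$ by exchanging $a_i$ with $b_{m_i}$ for $k\le i\le n-1$.\footnote{In the 2022 arXiv version of \cite{GLX}, whose numbering we use, the first of these $n-k$ exchanged entries is misprinted as $a_{n-k}$. The example and the proof there use $a_k$.}
\end{defin}

\section{Noncrossing trees and the Pl\"ucker relations}\label{sec:plucker}
In this section we show that $r_{P,Q}\in\II_n$. We write $i$ for the boundary vertex $\bar i$.

\subsection{The sign of a noncrossing tree}
Let $\eps_1,\ldots,\eps_{n-1}$ be the standard basis of $\R^{n-1}$, and put $\eps_n=0$. Let $T$ be a tree on the $n$ boundary vertices whose edges, drawn as chords, do not cross. Direct its edges arbitrarily. List the edges $a\to c$ by increasing tail $a$, and list edges with a common tail by decreasing value of $(c-a)\bmod n$. Let $D(T)$ be the determinant with columns $\eps_a-\eps_c$ in this order, and let $s(T)$ be the sum of the tails of all the edges.

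\begin{lemma}\label{lem:sign}
We have $D(T)=(-1)^{\binom n2+s(T)}$.
\end{lemma}
\begin{proof}
Suppose first that every edge is directed toward the vertex $n$. The tails are then $1,\ldots,n-1$, so $s(T)=\binom n2$. The matrix is the identity minus a nilpotent matrix, so $D(T)=1$.

It remains to see that both sides change in the same way when we reverse an edge joining $a$ and $c$, where $a<c$. Since no edge crosses this one, an edge with one end strictly between $a$ and $c$ has both ends in $[a,c]$. Hence $T$ restricts to a tree on $[a,c]$, which has $c-a-1$ other edges. These are exactly the edges listed between the position of $a\to c$ and the position of $c\to a$. The reversal therefore negates one column and moves it past $c-a-1$ others, multiplying $D(T)$ by $(-1)^{c-a}$. It also changes $s(T)$ by $\pm(c-a)$.
\end{proof}

\subsection{A determinant for $\Delta_I$}
Let $\Gamma$ be a network, and let $U$ be its set of interior vertices, in a fixed order. Enlarge the basis $\eps_1,\ldots,\eps_{n-1}$ by vectors $\eps_u$ for $u\in U$, still with $\eps_n=0$. For each vertex $v$, let
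\[\ell_v=\sum_{\text{edges }e=vv'}\wt(e)\,(\eps_v-\eps_{v'})\]
be the corresponding column of the Laplacian. For $i\in[n]$, with indices modulo $n$, put
\[\xi_{2i-1}=\ell_i,\qquad \xi_{2i}=\eps_i-\eps_{i+1}.\]

\begin{prop}\label{prop:det}
For every $(n-1)$-element subset $I\subset[2n]$,
\[\det\big((\xi_j)_{j\in I},(\ell_u)_{u\in U}\big)=(-1)^{\binom n2+\sum_{j\in I}\lceil j/2\rceil}\,\Delta_I(\Gamma).\]
\end{prop}
\begin{proof}
Let $A=\{a: 2a-1\in I\}$ and $B=\{b: 2b\in I\}$. Expand each column $\ell_v$, for $v\in A\cup U$, by linearity. A term of the expansion is a choice of one outgoing edge $v\to v'$ at each such $v$. If the choices contain a directed cycle, of any length, then the columns $\eps_v-\eps_{v'}$ along it sum to zero and the term vanishes. Otherwise the chosen edges form a grove $F$ in which each tree contains exactly one boundary vertex outside $A$, its \emph{root}, and is directed toward that root. Every grove with this property occurs exactly once.

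Fix such an $F$, take out the factor $\wt(F)$, and let $\rho(v)$ be the root of the tree containing $v$. Working outward from the roots, add the column of $v'$ to the column of $v$ whenever $v'$ is not a root. The column of $v$ becomes $\eps_v-\eps_{\rho(v)}$. Each row indexed by $U$ now has a single nonzero entry, a $1$ on the diagonal, so we may delete the rows and columns indexed by $U$. The remaining columns correspond to the $n-1$ edges of the directed graph
\[T=\{a\to\rho(a): a\in A\}\cup\{b\to b+1: b\in B\}\]
on the boundary vertices. If $T$ is not a tree, then it contains a cycle and the determinant is zero. If $T$ is a tree, then it is noncrossing because $\sigma(F)$ is, and its columns appear in the order used in Lemma~\ref{lem:sign}. Since $s(T)=\sum_{j\in I}\lceil j/2\rceil$, the term is $\wt(F)$ times the sign in the proposition.

Finally we determine when $T$ is a tree. Consider the connected plane graph formed by the chords $a\rho(a)$, $a\in A$, and all $n$ boundary arcs. Its bounded faces correspond to the blocks of the dual of $\sigma(F)$. By planar duality, $T$ is a spanning tree if and only if the remaining edges form a spanning tree of the dual graph. The remaining edges are the arcs with labels outside $I$, and in the dual graph each joins the outer face to a bounded face. So $T$ is a tree if and only if each block of the dual of $\sigma(F)$ has exactly one element outside $I$. Together with the condition on the roots, this says that $I$ is concordant with $\sigma(F)$.
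\end{proof}

\begin{ex}
Let $n=3$, and let $\Gamma$ have one interior vertex $u$, joined to $\bar1,\bar2,\bar3$ by edges of weights $a,b,c$. For $I=\{1,4\}$ the sign is $+1$, and
\[\det(\xi_1,\xi_4,\ell_u)=\det\begin{pmatrix}a&0&-a\\0&1&-b\\-a&0&a+b+c\end{pmatrix}=ab+ac=L_{\bar1\bar2|\bar3}+L_{\bar1\bar3|\bar2}=\Delta_{\{1,4\}}.\]
\end{ex}

\begin{cor}\label{cor:relations}
Every $r_{P,Q}$ lies in $\II_n$.
\end{cor}
\begin{proof}
Sylvester's identity \cite[Section 8.1, Lemma 2]{Ful} states that for square matrices $M,N$ of the same size and a fixed set of columns of $M$, we have $\det M\det N=\sum\det M'\det N'$. The sum is over all ways to exchange those columns with equally many columns of $N$, preserving their order.

Multiply each $\xi_j$ by $(-1)^{\lceil j/2\rceil}$, so that the sign in Proposition~\ref{prop:det} no longer depends on $I$. Apply Sylvester's identity to the matrices for $I(P)$ and $I(Q)$ and the columns $\xi_{a_k},\ldots,\xi_{a_{n-1}}$. An exchange involving some $\ell_u$, $u\in U$, gives $M'$ a repeated column. The other exchanges give $r_{P,Q}(\Gamma)=0$.
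\end{proof}

\section{Groves on the staircase network}\label{sec:staircase}
In this section we show that the standard monomials are linearly independent.

\subsection{Definition of the network}
\begin{defin}
The vertices of the \emph{staircase network} $\Gamma_n$ are the points $(x,y)$ with $x,y$ odd and $0<y\le\min(x,2n-x)$. Its edges are the horizontal and vertical segments of length $2$ between vertices. For odd $j$, the boundary vertex with label $j$ is the top vertex on the line $x=j$. A horizontal edge $e$ has weight $t_e$, and a vertical edge $e$ has weight $t_e^{-1}$, where the $t_e$ are arbitrary positive numbers.
\end{defin}

The boundary vertices lie on the outer face in clockwise order, so $\Gamma_n$ is a network; see Figure~\ref{fig:staircase}. The \emph{height} of an edge is the height of its midpoint, and \emph{column $j$} is the set of edges with midpoint on the line $x=j$. For even $j$ these edges are horizontal, of heights $1,3,5,\ldots$. For odd $j$ they are vertical, of heights $2,4,6,\ldots$.

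No midpoint lies on a Dyck path $P$, by parity. Let $\lambda(P)$ be the set of edges whose midpoints lie below $P$. It consists of the lowest $\lfloor h_P(j)/2\rfloor$ edges of column $j$, for each $j$. In particular $\lambda(P)$ determines $P$, and $P\le Q$ implies $\lambda(P)\subset\lambda(Q)$.

\begin{figure}[h!]
\centering
\begin{tikzpicture}[scale=0.75]
\draw (1,1)--(7,1);
\draw (3,1)--(3,3)--(5,3)--(5,1);
\foreach \x/\y in {1/1,3/3,5/3,7/1} {\fill (\x,\y) circle (3.5pt);}
\foreach \x/\y in {3/1,5/1} {\draw[fill=white] (\x,\y) circle (3.5pt);}
\node[above] at (1,1.1) {$\bar1$};
\node[above] at (3,3.1) {$\bar2$};
\node[above] at (5,3.1) {$\bar3$};
\node[above] at (7,1.1) {$\bar4$};
\node[below] at (2,1) {$t_{2,1}$};
\node[below] at (4,1) {$t_{4,1}$};
\node[below] at (6,1) {$t_{6,1}$};
\node[above] at (4,3) {$t_{4,3}$};
\node[left] at (3,2) {$t_{3,2}^{-1}$};
\node[right] at (5,2) {$t_{5,2}^{-1}$};
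\begin{scope}[xshift=9cm]
\draw[gray,dashed] (1,1)--(7,1);
\draw[gray,dashed] (3,3)--(5,3);
\draw[blue] (0,0)--(1,1)--(2,0)--(4,2)--(6,0)--(7,1)--(8,0);
\draw[line width=2pt] (3,3)--(3,1)--(5,1)--(5,3);
\foreach \x/\y in {1/1,3/3,5/3,7/1} {\fill (\x,\y) circle (3.5pt);}
\foreach \x/\y in {3/1,5/1} {\draw[fill=white] (\x,\y) circle (3.5pt);}
\node[above] at (1,1.1) {$\bar1$};
\node[above] at (3,3.1) {$\bar2$};
\node[above] at (5,3.1) {$\bar3$};
\node[above] at (7,1.1) {$\bar4$};
\end{scope}
\end{tikzpicture}
\caption{The network $\Gamma_4$ with edges indexed by their midpoints (left), and a Dyck path $P$ in blue with the grove $F_P$ in bold (right)}
\label{fig:staircase}
\end{figure}

For a set $F$ of edges, let $S(F)$ consist of the horizontal edges in $F$ and the vertical edges not in $F$. The map $F\mapsto S(F)$ is a bijection on sets of edges. Writing $t^S=\prod_{e\in S}t_e$, we have
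\[\widehat L_P:=L_P(\Gamma_n)\prod_{e\text{ vertical}}t_e=\sum_{\sigma(F)=\sigma(P)}t^{S(F)}.\]

\subsection{Lowest terms}
Grade the polynomials in the $t_e$ by letting $\deg t_e$ be the height of $e$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:lowest}
We have $\widehat L_P=t^{\lambda(P)}+(\text{terms of higher degree})$.
\end{lemma}
\begin{proof}
Let $F_P$ be the set of edges with $S(F_P)=\lambda(P)$. Its horizontal edges are those below $P$, and they make up the shelves of odd height. Its vertical edges are those above $P$, and they join each point $(j,h_P(j))$, for odd $j$, to the boundary vertex with label $j$. So each component of $F_P$ is a shelf with vertical paths attached where it touches $P$. Thus $F_P$ is a grove with partition $\sigma(P)$.

Now let $F$ be any grove with partition $\sigma(P)$. Fix $j$, and let $m=\lfloor h_P(j)/2\rfloor$. The line $x=j$ meets $m$ shelves of odd height less than $h_P(j)$. Each gives a block of $\sigma(P)$ that has elements on both sides of $j$ and does not contain $j$. Hence $m$ different trees of $F$ cross the line $x=j$, and none of them contains a boundary vertex on that line.
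\begin{itemize}
\item[-] If $j$ is even, each of these trees uses a horizontal edge of column $j$.
\item[-] If $j$ is odd, the vertical path on the line $x=j$ meets these $m$ trees and also the tree of its top vertex. So at least $m$ of its edges are missing from $F$.
\end{itemize}
In both cases $S(F)$ contains at least $m$ edges of column $j$, whereas $\lambda(P)$ contains exactly the lowest $m$. Summing over $j$ gives $\deg t^{S(F)}\ge\deg t^{\lambda(P)}$, with equality only if $S(F)=\lambda(P)$.
\end{proof}

\begin{ex}
In Figure~\ref{fig:staircase} we have $\sigma(P)=(\bar1|\bar2\bar3|\bar4)$. The grove $F_P$ contributes $t_{4,1}$, of degree $1$, to $\widehat L_P$. Every other grove with this partition uses the top edge, and so contributes a multiple of $t_{4,3}$, which has degree $3$.
\end{ex}

\begin{prop}\label{prop:independent}
The standard monomials of degree $d$ are linearly independent in $G_{n,d}$.
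\end{prop}
\begin{proof}
A linear relation among them gives the same relation among the polynomials $\widehat L_{P_1}\cdots\widehat L_{P_d}$. By Lemma~\ref{lem:lowest}, such a product has the single lowest term $t^{\lambda(P_1)}\cdots t^{\lambda(P_d)}$. Since the sets $\lambda(P_i)$ are nested, $\lambda(P_i)$ is the set of edges whose exponent in this term exceeds $d-i$. Different chains therefore have different lowest terms. Among the chains that occur in a nontrivial relation, choose one whose lowest term has least degree. That term cannot cancel.
\end{proof}

\section{Standard basis of the Grove algebra}\label{sec:basis}

\subsection{Straightening}
The following lemma combines Lemmas 6.8 and 6.11 of \cite{GLX}.

\begin{lemma}\label{lem:leading}
The leading term of $\Delta_{I(P)}$ is $L_P$, and the leading term of $r_{P,Q}$ is $L_PL_Q$. Both have coefficient $1$.
\end{lemma}
\begin{proof}
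If $I$ is concordant with $\sigma(P')$, then the complement of $I$ takes one element from each block of $\sigma(P')$ and its dual. The complement of $I(P')$ takes the largest one. Hence $L_{P'}$ occurs in $\Delta_{I(P')}$, and
\begin{equation}\label{eq:triangular}
L_{P'}\text{ occurs in }\Delta_I\quad\Longrightarrow\quad w(I(P'))\ge w(I),\text{ with equality only if }I=I(P').
\end{equation}
This proves the first claim. In the notation of Definition~\ref{def:r}, it follows that $\Delta_I\Delta_J$ has leading term $L_PL_Q$.

Consider a nonzero term $\Delta_{I'}\Delta_{J'}$ of the sum. Since $m_k\le k$, the set $I'$ is obtained from $I$ by removing $a_k,\ldots,a_{n-1}$, which all exceed $b_k$, and inserting entries of which one is at most $b_k$. Thus
\[w(I')-w(I)\ge2^{-b_k}-\sum_{i\ge k}2^{-a_i}>0.\]
By \eqref{eq:triangular}, every $L_{P'}$ in $\Delta_{I'}$ has $P'\succ P\succ Q$. So every monomial of $\Delta_{I'}\Delta_{J'}$ comes after $L_PL_Q$.
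\end{proof}

\subsection{Counting nested Dyck paths}
The next formula is classical \cite{DV,Pro}. We include the usual determinant proof for completeness.

\begin{prop}\label{prop:count}
We have $\displaystyle\#\cC_n^{(d)}=\prod_{1\le i\le j\le n-1}\frac{i+j+2d}{i+j}$.
\end{prop}
\begin{proof}
Taking $I(P_d),\ldots,I(P_1)$ as columns identifies $\cC_n^{(d)}$ with the semistandard tableaux of shape $(n-1)\times d$ whose entries in row $i$ are at most $2i$. Encode row $i$ by the north-east lattice path from $(-i,1)$ to $(d-i,2i)$ whose east steps have its entries as their heights. The columns increase strictly exactly when these paths are disjoint, and disjoint paths cannot join the endpoints in any other order. In this situation the Lindstr\"om--Gessel--Viennot lemma \cite{GV} says that the number of disjoint families is the determinant of the matrix of path counts. Therefore
\[\#\cC_n^{(d)}=\det\left[\binom{x_j+i-1}{2i-1}\right]_{i,j=1}^{n-1},\qquad x_j=d+j.\]
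The polynomial $\binom{x+i-1}{2i-1}$ is odd and has degree $2i-1$. By row reduction and the Vandermonde formula, the determinant is proportional to $\prod_jx_j\prod_{i<j}(x_j^2-x_i^2)$, and hence to $\prod_{i\le j}(i+j+2d)$, with constants independent of $d$. Its value at $d=0$ is $1$, which fixes the constant.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
A nonstandard monomial is divisible by $L_PL_Q$ for some noncomparable $P\succ Q$. By Lemma~\ref{lem:leading}, subtracting a multiple of $r_{P,Q}$ replaces it by an integer combination of later monomials of the same degree. Repeating this reduces any homogeneous polynomial $f$ to a combination $\bar f$ of standard monomials. The difference $f-\bar f$ lies in the ideal generated by the $r_{P,Q}$, which is contained in $\II_n$ by Corollary~\ref{cor:relations}. So the standard monomials span $G_{n,d}$, and Propositions~\ref{prop:independent} and~\ref{prop:count} give (2).

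If $f\in\II_n$, then $\bar f\in\II_n$, and so $\bar f=0$ by Proposition~\ref{prop:independent}. Thus the $r_{P,Q}$ generate $\II_n$. Moreover, the leading monomial of a nonzero such $f$ cannot be standard, since the reduction would then touch only later monomials and it would survive in $\bar f$. It is therefore divisible by the leading term of some $r_{P,Q}$. This gives (1).
\end{proof}

\begin{remark}
The grove algebra is also introduced in \cite{GLX} as the homogeneous coordinate ring of the variety $\X_n\subset\Gr(n-1,2n)$, the Zariski closure of the set of points $(\Delta_I(\Gamma))_I$. Cactus networks give limits of such points, so including them changes nothing. This coordinate ring is the subalgebra of $G_n$, for $K=\C$, generated by the $\Delta_I$. By Lemma~\ref{lem:leading} the $\Delta_{I(P)}$ are unitriangular in the $L_P$, so the subalgebra is all of $G_n$. Hence Theorem~\ref{thm:main} holds with either definition.
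\end{remark}

\end{document}
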